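\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.35in,top=1.2in,right=1.35in,bottom=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Compatibly split subvarieties from one matrix]{Computing compatibly Frobenius split subvarieties from the minors of one matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 14B05}
\keywords{Frobenius splitting, compatible ideal, test ideal, determinantal ideal, algorithm}

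\begin{abstract}
We give a short proof of the theorem of Katzman and Schwede that the ideals compatible with a surjective Frobenius near-splitting can be listed by an algorithm, by showing that the compatible primes are minimal primes of ideals of minors of one explicit matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Spec R$ be an affine variety over a perfect field of characteristic $p>0$, and let $\phi:F^e_*R\to R$ be a Frobenius splitting. Much of the usefulness of $\phi$ comes from the subvarieties that it splits compatibly, see \cite{BK}. Kumar and Mehta \cite{KM} and Schwede \cite{Sch} proved that these are finite in number, and Katzman and Schwede \cite{KS} gave an algorithm that finds them all. Their algorithm descends from a compatible subvariety to the largest ones inside it. Each descent uses the singular locus, the divisor attached to $\phi$, Fedder's Lemma and a test ideal.

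In this paper we prove the theorem of \cite{KS} without any of these tools, and without induction. Put $q=p^e$, choose generators $g_1,\dots,g_N$ of the $R$-module $F^e_*R$, and form the matrix $M=(\phi(g_ig_j))$. What we show is this:
\begin{quote}
If $\phi$ is surjective, then the $\phi$-compatible subvarieties of dimension $d$ are exactly the $d$-dimensional irreducible components of the locus where $M$ has rank at most $q^d$.
\end{quote}
Finiteness and an algorithm both follow at once. The proof is a single rank computation, Lemma~\ref{lem.rank}, and it applies unchanged to the non-surjective maps treated in \cite[Section 5]{KS}. Beyond localization, it uses only two textbook facts about transcendence degree.

The rank of $M$ at a prime is a known invariant: it is an $F$-splitting number in the sense of \cite{AE,BST}. Lemma~\ref{lem.rank} is a matrix form of a length formula from \cite{BST}, and is close to \cite{CRF}. Our contribution is to notice that it determines all the compatible primes at once. Section~\ref{sec.previous} gives a fuller comparison.

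Sections~\ref{sec.notation}--\ref{sec.proof} contain the complete proof. The later sections treat arbitrary $F$-finite rings, recover the test ideals computed in \cite{KS}, and give examples.

\section{Notation and background}\label{sec.notation}

\begin{convention}
Fix a perfect field $k$ of characteristic $p>0$ and put $q=p^e$, with $e\geq1$. Except in Section~\ref{sec.general}, $R$ is a ring $k[x_1,\dots,x_n]/I$ or a localization of one. As in \cite{KS}, an algorithm may call on the standard operations with ideals of $R$, including the computation of minimal primes.
\end{convention}

The module $F^e_*R$ is the group $R$ on which $a\in R$ acts as multiplication by $a^q$. We fix an $R$-linear map $\phi:F^e_*R\to R$ and view it as an additive map $R\to R$ with
\[
\phi(a^qb)=a\,\phi(b)\qquad(a,b\in R).
\]

\begin{definition}
An ideal $J\subseteq R$ is \emph{compatible} (with $\phi$) if $\phi(J)\subseteq J$.
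\end{definition}

For a prime $P$, let $\kappa(P)$ be its residue field and let $d(P)\leq n$ be the transcendence degree of $\kappa(P)$ over $k$. If $R$ is of finite type over $k$, then $d(P)=\dim R/P$. The two facts we need are
\begin{gather}
d(Q)>d(P)\quad\text{for primes }Q\subsetneq P,\label{eq.drop}\\
[\kappa(P):\kappa(P)^q]=q^{d(P)}.\label{eq.degree}
\end{gather}
The first is part of the dimension theory of finitely generated algebras. For the second, write $\kappa=\kappa(P)$ as a finite extension of a rational function field $E=k(t_1,\dots,t_d)$. Frobenius gives $[\kappa^q:E^q]=[\kappa:E]$, so computing $[\kappa:E^q]$ in two ways gives $[\kappa:\kappa^q]=[E:E^q]=q^d$.

Since $a/s=(1/s)^q\,s^{q-1}a$, generators of $F^e_*R$ also generate $F^e_*R_P$ over $R_P$, and $\phi$ localizes to the map
\[
\phi(a/s)=\phi(s^{q-1}a)/s
\]
on $R_P$. Hence $JR_P$ is compatible whenever $J$ is. As $PR_P$ contracts to $P$, the prime $P$ is compatible if and only if $PR_P$ is.

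The following standard lemma (cf.\ \cite[Section 1.2]{BK}) reduces the problem to primes.

\begin{lemma}\label{lem.primes}
If $\phi$ is surjective, the compatible ideals are exactly the intersections of compatible primes, with $R$ as the empty intersection.
\end{lemma}

\begin{proof}
An intersection of compatible ideals is compatible. Conversely, let $J$ be compatible and choose $u$ with $\phi(u)=1$. If $a^q\in J$, then $a=\phi(a^qu)\in J$. So $J$ is radical, and is the intersection of its minimal primes. Each of these primes $P$ is compatible, because $PR_P=JR_P$.
\end{proof}

\section{Statement of the algorithm}\label{sec.statement}

Let $g_1,\dots,g_N$ generate the $R$-module $F^e_*R$. As $k$ is perfect, one may take the monomials $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ with $0\leq\alpha_i<q$. Put
\[
M=\bigl(\phi(g_ig_j)\bigr)_{1\leq i,j\leq N},
\]
and let $I_t\subseteq R$ be the ideal generated by the $t\times t$ minors of $M$, with $I_t=0$ for $t>N$. The products $g_ig_j$ also generate $F^e_*R$, so $I_1=\phi(R)$. We do not assume that $\phi$ is surjective.

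The algorithm is as follows.
\medskip
\begin{itemize}
\item[(1)] Write down $M$.
\item[(2)] For each $d=0,\dots,n$, compute the minimal primes of $I_{q^d+1}$, and keep those primes $P$ for which $d(P)=d$ and $I_1\not\subseteq P$.
\item[(3)] If $\phi$ is surjective, form all intersections of the primes kept.
\end{itemize}
\medskip

\begin{theorem}\label{thm.main}
The primes kept in step \textup{(2)} are exactly the compatible primes that do not contain $\phi(R)$. If $\phi$ is surjective, the ideals formed in step \textup{(3)} are exactly the compatible ideals. In particular, both sets are finite.
\end{theorem}

A prime containing $\phi(R)$ is trivially compatible, so the theorem describes all the compatible primes of every $\phi$.

\section{Proof that the algorithm is correct}\label{sec.proof}

Write $r(P)$ for the rank of the image of $M$ over the field $\kappa(P)$. Thus $r(P)\leq t$ if and only if $I_{t+1}\subseteq P$.

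\begin{lemma}\label{lem.rank}
If $P$ is a prime not containing $\phi(R)$, then $r(P)\geq q^{d(P)}$, with equality if and only if $P$ is compatible.
\end{lemma}

\begin{proof}
After localizing, we may assume that $R$ is local with maximal ideal $P$ and residue field $\kappa$. Consider the $R$-linear map
\[
\lambda:F^e_*R\longrightarrow\kappa^N,\qquad
a\longmapsto\bigl(\phi(ag_1),\dots,\phi(ag_N)\bigr)\bmod P.
\]
It sends $g_i$ to the $i$th row of $M$ modulo $P$, so its image has dimension $r(P)$. Because the $g_j$ generate $F^e_*R$, its kernel is the ideal
\[
L=\{a\in R : \phi(aR)\subseteq P\}.
\]
By hypothesis $1\notin L$, so $L\subseteq P$. We therefore have a surjection of $\kappa$-vector spaces
\[
\operatorname{Image}\lambda\;\cong\;F^e_*(R/L)\longrightarrow F^e_*(R/P),
\]
whose target has dimension $[\kappa:\kappa^q]=q^{d(P)}$ by \eqref{eq.degree}. It is bijective exactly when $P\subseteq L$, that is, when $\phi(P)\subseteq P$.
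\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $P$ be a prime not containing $\phi(R)$, and put $d=d(P)$. By Lemma~\ref{lem.rank}, $P$ is compatible if and only if it contains $I_{q^d+1}$. No prime $Q\subsetneq P$ contains this ideal: such a $Q$ does not contain $\phi(R)$ either, so Lemma~\ref{lem.rank} and \eqref{eq.drop} give $r(Q)\geq q^{d(Q)}>q^d$. Hence $P$ is compatible if and only if it is a minimal prime of $I_{q^d+1}$. This is the first assertion, and the second follows from Lemma~\ref{lem.primes}.
\end{proof}

\section{A more general setting}\label{sec.general}

Katzman and Schwede remark that their method applies to all $F$-finite rings, and so does ours. In this section $R$ is any Noetherian ring of characteristic $p$ for which $F^e_*R$ is finitely generated. The definitions of $M$, $I_t$ and $r(P)$ still make sense, and Lemma~\ref{lem.primes} holds with the same proof.

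One could define $d(P)$ by \eqref{eq.degree}, quote \eqref{eq.drop} from \cite[Proposition 2.3]{Kun}, and repeat Section~\ref{sec.proof}. The following direct argument avoids dimension theory altogether.

\begin{theorem}\label{thm.Ffinite}
Every compatible prime $P$ not containing $\phi(R)$ is a minimal prime of $I_{r(P)+1}$.
\end{theorem}

\begin{proof}
Put $r=r(P)$, so that $I_{r+1}\subseteq P$, and let $Q\subseteq P$ be a prime containing $I_{r+1}$. We may assume that $R$ is local with maximal ideal $P$. Then $\phi(u)=1$ for some $u$. Put $A=R/Q$ and define
\[
\lambda:F^e_*R\to A^N,\qquad a\mapsto\bigl(\phi(ag_j)\bigr)_j\bmod Q.
\]
The image $W$ of $\lambda$ is the row module of $M$ over $A$. Over $A$, the matrix $M$ has an invertible $r\times r$ minor and all its larger minors vanish, so row and column operations bring it to the form $\operatorname{diag}(1,\dots,1,0,\dots,0)$. Hence $W$ is a direct summand of $A^N$. Since $P$ is compatible,
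\[
\lambda(P)\subseteq W\cap PA^N=PW=\lambda(P^{[q]}),
\]
where $P^{[q]}$ is the ideal generated by the $q$th powers of elements of $P$. If $\lambda(b)=0$, then $\phi(bR)\subseteq Q$, and so $b=\phi(b^qu)\in Q$. Thus $P\subseteq P^{[q]}+Q\subseteq P^2+Q$, and Nakayama's Lemma gives $P=Q$.
\end{proof}

To list the compatible primes not containing $\phi(R)$, one therefore computes the minimal primes of $I_2,\dots,I_{N+1}$, discards those containing $I_1$, and tests the rest. The test is finite, since an ideal $\langle f_1,\dots,f_m\rangle$ is compatible if and only if it contains every $\phi(g_if_j)$.

\section{Further remarks}

We return to the rings of Section~\ref{sec.notation}.

\subsection{Remarks on implementation}

With monomial generators, $M$ can be read off from the values of $\phi$ on those generators. If $\alpha+\beta=q\gamma+\varepsilon$ with $0\leq\varepsilon_i<q$, then the $(\alpha,\beta)$ entry is $x^\gamma\phi(x^\varepsilon)$. In \cite{KS} the map is specified by a polynomial $z$. If we write $z=\sum z_\alpha^q\,x^\alpha$, summing over $0\leq\alpha_i<q$, then that map is given by $\phi(x^\varepsilon)=z_{(q-1,\dots,q-1)-\varepsilon}$.

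The matrix has $q^n$ rows, so listing all its minors is expensive. If one is willing to recurse, one minor at a time is enough.

\begin{proposition}\label{prop.minor}
Let $Q$ be a prime not containing $\phi(R)$, and let $\delta\notin Q$ be a minor of $M$ of size $r(Q)$. Then every compatible prime $P\supsetneq Q$ contains $\delta$.
\end{proposition}

\begin{proof}
We have $r(P)=0$ if $P\supseteq\phi(R)$, and $r(P)=q^{d(P)}$ otherwise. In both cases $r(P)\leq q^{d(P)}<q^{d(Q)}\leq r(Q)$.
\end{proof}

This gives the following variant. Begin by visiting the minimal primes of $R$. On visiting $Q$, do nothing if $I_1\subseteq Q$. Otherwise find $r(Q)$ and $\delta$ by Gaussian elimination over $\kappa(Q)$, output $Q$ if $r(Q)=q^{d(Q)}$, and visit the minimal primes of $Q+\langle\delta\rangle$.

The process stops by \eqref{eq.drop}, and it outputs only compatible primes by Lemma~\ref{lem.rank}. It finds every compatible prime $P\not\supseteq\phi(R)$. Indeed, let $Q$ be maximal among the visited primes contained in $P$. If $Q\neq P$, then $\delta\in P$, so $P$ contains a minimal prime of $Q+\langle\delta\rangle$, contrary to maximality. We make no claim that either version runs faster than the algorithm of \cite{KS}.

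\begin{remark}[Test ideals]
Let $\phi$ be surjective, let $Q$ be a compatible prime, and choose $\delta$ as above. By Lemma~\ref{lem.primes} and Proposition~\ref{prop.minor}, every compatible ideal properly containing $Q$ contains $\delta$. So there is a smallest such ideal, namely the stable value of the chain
\[
C_0=Q+\langle\delta\rangle,\qquad C_{t+1}=C_t+\phi(C_t).
\]
Its image in $R/Q$ is the test ideal of the induced map, which is what each round of the algorithm in \cite{KS} computes. The single minor $\delta$ thus replaces both the singular locus and the colon ideal used there.
\end{remark}

\subsection{Relation to earlier work}\label{sec.previous}

The finiteness proof in \cite{KM} identifies $\phi$ with a section of $\omega^{1-p}$ on the smooth locus. It shows in local coordinates that a proper compatible subvariety of that locus lies in the zero set of the section, and then inducts on dimension. The proof in \cite{Sch} uses test ideals. The algorithm of \cite{KS} makes these arguments effective, and it is the one described in \cite[Section 5]{TI}. Katzman and Zhang \cite[Section 4]{KZ} gave a more algebraic proof of its key step. That proof still uses the singular locus, Fedder's description of $\Hom_R(F_*R,R)$, and the simplicity of the injective hull of the residue field of a regular local ring under its Frobenius action. For local rings there are also the finiteness theorems of \cite{Sha,EH} and the explicit bounds of \cite{ST}.

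The ingredients of our proof come from the theory of $F$-splitting numbers. The ideal $L$ in Lemma~\ref{lem.rank} is the version, for a single map $\phi$, of the ideals from which Aberbach and Enescu \cite{AE} build the splitting prime. Blickle, Schwede and Tucker \cite[Proposition 3.5 and Lemma 3.6]{BST} identify the length of $F^e_*(R/L)$ with a splitting number. Carvajal-Rojas and Fayolle \cite[Sections 3 and 4]{CRF} study the same ideal and length, note the bilinear form $\phi(ab)$, and characterize centers of $F$-purity by the condition $L=P$. Enescu and Yao \cite{EY} proved the lower semicontinuity of splitting numbers, which for us is the semicontinuity of the rank of a matrix. We are not aware of an earlier use of these ideas to prove finiteness of the compatible primes, or of an earlier determinantal description of them.

\section{The algorithm at work}

Our first example is a reducible ring, which needs no special treatment.

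\begin{example}
Let $R=k[x,y]/\langle xy\rangle$, with generators $1$ and $x^i,y^i$ for $0<i<q$. Let $\phi$ send $1$ to $1$ and the other generators to $0$. Then $M$ has one nonzero entry in each row and column. One of these entries is $1$, another $q-1$ are $x$, and the remaining $q-1$ are $y$. Hence $I_2=\langle x,y\rangle$ and $I_{q+1}=0$. The compatible primes are $\langle x,y\rangle$ in dimension $0$, and $\langle x\rangle$ and $\langle y\rangle$ in dimension $1$.
\end{example}

In the next example the minors find a singular point, although no derivative is taken.

\begin{example}
Let $q=2$ and $R=k[x,y]$, and let $\phi$ be the map specified by the nodal cubic $z=y^2+xy+x^3$. It sends the generators $1,x,y,xy$ to $1,0,x,y$. Clearing the first row and column of
\[
M=\begin{pmatrix}1&0&x&y\\0&x&y&x^2\\x&y&y&0\\y&x^2&0&xy\end{pmatrix}
\qquad\text{leaves}\qquad
\begin{pmatrix}x&y&x^2\\y&y+x^2&xy\\x^2&xy&xy+y^2\end{pmatrix}.
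\]
The entries of the smaller matrix generate $I_2=\langle x,y\rangle$. Its $2\times2$ minors take the values $z$, $xz$, $yz$ and $0$, so $I_3=\langle z\rangle$. Finally $I_5=0$. The compatible ideals are therefore $0$, $\langle z\rangle$, $\langle x,y\rangle$ and $R$.
\end{example}

We end with a map that is not surjective.

\begin{example}
Replace the node by the cusp $z=y^2+x^3$. Now $\phi$ sends $1,x,y,xy$ to $0,0,x,y$, and
\[
M=\begin{pmatrix}0&B\\B&0\end{pmatrix},\qquad
B=\begin{pmatrix}x&y\\y&x^2\end{pmatrix},\qquad \det B=z.
\]
Thus $I_1=\langle x,y\rangle$, $I_2=\langle x,y\rangle^2$, $I_3=z\langle x,y\rangle$ and $I_5=0$. Step (2) keeps $\langle z\rangle$ and $0$. The only other compatible prime is $\phi(R)=\langle x,y\rangle$.
\end{example}

\end{document}
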